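\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The chain rule and rough solutions of cubic NLS on $\R^2$]
{The chain rule and global rough solutions of the cubic nonlinear
Schr\"odinger equation on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Grillakis and Tzirakis
that the defocusing cubic Schr\"odinger equation is globally well-posed in
$H^s(\R^2)$ for $s>\frac25$, with polynomial bounds on the $H^s$ norm. We
replace the $I$-operator by three rational multipliers whose commutators with
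the nonlinearity can be computed by the ordinary chain rule. The resulting
fixed-time inequality reduces the theorem to standard estimates for $H^1$
solutions. The argument needs no Littlewood--Paley theory, multilinear
multiplier theorem, bilinear Strichartz estimate or concentration compactness.
\end{abstract}
\maketitle

\section{Introduction}

We consider the defocusing cubic equation in the plane,
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=F(u):=|u|^2u, & x\in\R^2,\ t\in\R,\\
u(x,0)=u_0(x)\in H^s(\R^2).
\end{cases}
\end{equation}
For $s>0$ there is a unique local solution, it depends continuously on $u_0$,
and its lifespan is bounded below in terms of $\|u_0\|_{H^s}$; see
Proposition~\ref{local}. Global well-posedness means that existence,
uniqueness and continuous dependence hold on every bounded time interval. The
flow preserves the $L^2$ norm, as does the scaling symmetry
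\begin{equation}\label{scaling}
u^\lambda(x,t)=\lambda^{-1}u(x/\lambda,t/\lambda^2).
\end{equation}
Solutions in $H^1$ are global because they also conserve the energy
\[
E(u)=\frac12\int|\nabla u|^2\,dx+\frac14\int|u|^4\,dx .
\]

Large data of infinite energy were first treated by Bourgain \cite{B}, for
$s>\frac35$. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>\frac47$
and then $s>\frac12$ \cite{CKSTT1,CKSTT3} by the $I$-method, which follows the
energy of a smoothed solution $Iu$. Fang and Grillakis \cite{FG} obtained
$s\ge\frac12$ from a planar version of the interaction Morawetz inequality of
\cite{CKSTT2}. Colliander, Grillakis and Tzirakis \cite{CGT} proved such an
inequality for $Iu$ itself and arrived at $s>\frac25$. Their proof rests on
three separate pieces of harmonic analysis: a local theory for $Iu$, a
commutator bound obtained case by case from the Coifman--Meyer theorem, and an
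almost conservation law from \cite{CKSTT1,CRSW}, which requires $X^{s,b}$
spaces and bilinear estimates. Refinements of this scheme gave $s>\frac13$
\cite{CR} and $s>\frac14$ \cite{D1}.

Dodson \cite{D2} settled the problem by proving global well-posedness and
scattering in $L^2$, using concentration compactness and long-time Strichartz
estimates. Recently Wang \cite{W} gave a direct proof of Dodson's theorem.
Already for $s>0$, that proof couples a modified energy with
frequency-localized bilinear virial estimates, in a bootstrap on three
quantities. These results go well beyond \cite{CGT}. Our purpose is to show
that the theorem of \cite{CGT} needs far less. We prove it in the following
form.

\begin{thm}\label{main}
Let $\frac25<s<1$. Then \eqref{nls} is globally well-posed in $H^s(\R^2)$. If
$\|u_0\|_{L^2}\le m$ and $\|u_0\|_{\dot H^s}\le A$, then for every $T>0$
\begin{equation}\label{growth}
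\sup_{|t|\le T}\|u(t)\|_{\dot H^s}
\le C(s,m)\,A\,\bigl(1+A^{2/s}T\bigr)^{\frac{s(1-s)}{5s-2}} .
\end{equation}
In particular,
\begin{equation}\label{cgtbound}
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C(s,m,A)\,(1+T)^{\frac{3s(1-s)}{2(5s-2)}} .
\end{equation}
\end{thm}

\begin{rem}
The bound stated in \cite{CGT} is \eqref{cgtbound}, with a constant said to
depend only on $s$ and the mass. Taking $t=0$ shows that this presupposes a
normalization such as $A=1$, and \eqref{growth} makes the dependence on $A$
explicit. The smaller exponent in \eqref{growth} is also what the choice of
parameters in \cite[Section~5]{CGT} leads to.
\end{rem}

The new ingredient is the choice of the smoothing. For small $\eps>0$ we put
$z=(1-\eps^2\Delta)^{-1}u$, and in place of $Iu$ we use the three functions
\[
v_0=z,\qquad v_1=z+\eps\partial_1z,\qquad v_2=z+\eps\partial_2z .
\]
Since $u=z-\eps^2\Delta z$ is a differential expression in $z$, the error in
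the equation $i\partial_tv_j+\Delta v_j=F(v_j)+G_j$ is given by the chain
rule. It involves $\eps\nabla^2z$, which $H^1$ estimates for $z$ alone do not
control. This is the reason for adding $v_1$ and $v_2$. The identity
$\eps\nabla\partial_jz=\nabla v_j-\nabla v_0$ closes the system, and at each
time we get
\[
\|G_j\|_{H^1}\lesssim\eps\sum_{k=0}^2\|v_k\|_{W^{1,6}}^3 .
\]
From then on each $v_j$ is treated as an $H^1$ solution of a forced equation.
If its data are bounded in $H^1$ and $\|G_j\|_{L^1_tH^1_x}\le1$, the energy,
Morawetz and Strichartz estimates bound
$\int_0^T\|v_j\|^3_{W^{1,6}}\,dt$ by a multiple of $(1+T)^{1/3}$. The total
forcing therefore stays small up to times of order $\eps^{-3}$, and scaling
turns this into the condition $s>\frac25$. In this way one elementary
inequality replaces all three pieces of harmonic analysis listed above.

Several ideas are borrowed. The plan of smoothing, rescaling and applying a
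Morawetz inequality with loss $T^{1/3}$ to the smoothed solution is that of
\cite{CGT}, which builds on \cite{CKSTT1,CKSTT2,FG}. The Morawetz computation
with the weight $|x-y|$ in the plane is due to Planchon and Vega \cite{PV} and
to Colliander, Grillakis and Tzirakis \cite{CGT2}; we give it in full. The
operator $(1-\eps^2\Delta)^{-1}$ is Germano's differential filter \cite{G},
used in fluid mechanics to express commutators through the filtered field, and
the quadratic smallness of such commutators is familiar from \cite{CET}. Like
Wang \cite{W}, we use a smoothing that does not depend on $s$. We recover the
$H^s$ norm by integrating in $\eps$, a device from real interpolation that is
applied to integrable equations in \cite{KVZ}.

Section~2 fixes notation and states the two standard results that we quote.
The commutator estimate is proved in Section~3, and the forced equation is
studied in Section~4. The two are combined in Section~5.

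\section{Notation}

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and indicate
any dependence of $C$ on parameters by subscripts. The Fourier transform is
$\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}f(x)\,dx$, and
\[
\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2},\qquad
\|f\|_{H^s}^2=\|f\|_{L^2}^2+\|f\|_{\dot H^s}^2,\qquad
\|f\|_{W^{1,r}}=\|f\|_{L^r}+\|\nabla f\|_{L^r}.
\]
Let $H^\infty=\bigcap_kH^k(\R^2)$. A function on $\R^2\times J$, where $J$ is
a time interval, is called \emph{smooth} if it belongs to $C^1(J;H^k)$ for
every $k$.

We need the following non-endpoint Strichartz estimate; see \cite{C,KT}.

\begin{prop}\label{strichartz}
If $w$ is smooth and $iw_t+\Delta w=f+g$ on $\R^2\times[t_0,t_1]$, then on
this slab
\[
\|w\|_{L^4_{t,x}}+\|w\|_{L^3_tL^6_x}
\lesssim\|w(t_0)\|_{L^2}+\|f\|_{L^{4/3}_{t,x}}+\|g\|_{L^1_tL^2_x}.
\]
\end{prop}

The classical Cauchy theory \cite{CW,C,T} serves only to supply smooth
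solutions and to pass from them to rough ones.

\begin{prop}\label{local}
Let $0<s<1$ and $R>0$. There is $\tau=\tau(s,R)>0$ such that for
$\|u_0\|_{H^s}\le R$ the problem \eqref{nls} has a solution in
$C([-\tau,\tau];H^s)\cap L^4_{t,x}$, and $u_0\mapsto u$ is continuous from
this ball of $H^s$ to $C([-\tau,\tau];H^s)$. On any compact interval,
solutions in $C_tH^s_x\cap L^4_{t,x}$ are unique and have constant $L^2$ norm.
If $u_0\in H^\infty$, the solution is global and smooth.
\end{prop}

\section{The smoothing operators and the commutator estimate}

Put $D_0=0$, $D_1=\partial_1$ and $D_2=\partial_2$. For $\eps>0$ and $j=0,1,2$
define
\[
I_j=(1+\eps D_j)(1-\eps^2\Delta)^{-1},\qquad
K_\eps(f)^2=\int\frac{|\xi|^2}{1+\eps^2|\xi|^2}\,|\hat f(\xi)|^2\,d\xi .
\]
The symbol of $I_j$ is $\sigma_j=(1+i\eps\xi_j)/(1+\eps^2|\xi|^2)$, with
$\xi_0=0$. It satisfies
$|\sigma_j|^2\le(1+\eps^2|\xi|^2)^{-1}\le\sum_k|\sigma_k|^2$. For
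$0<\eps\le1$, Plancherel's theorem thus gives
\begin{gather}
\|I_jf\|_{L^2}\le\|f\|_{L^2},\qquad
\|I_jf\|_{H^1}\le\eps^{-1}\|f\|_{L^2},\label{smoothing}\\
\|\nabla I_jf\|_{L^2}\le K_\eps(f)\le\sum_{k=0}^2\|\nabla I_kf\|_{L^2}.
\label{equiv}
\end{gather}

\begin{prop}\label{commutator}
For $0<\eps\le1$, $f\in H^\infty$ and $j=0,1,2$,
\[
\|I_jF(f)-F(I_jf)\|_{H^1}\lesssim\eps\sum_{k=0}^2\|I_kf\|_{W^{1,6}}^3 .
\]
\end{prop}

\begin{proof}
Let $z=I_0f$, so that $f=z-\eps^2\Delta z$ and $I_jf=z+\eps D_jz$. Set
\[
Z=|z|+|\nabla z|+\eps|\nabla^2z| .
\]
Since $\eps\nabla\partial_kz=\nabla I_kf-\nabla I_0f$ for $k=1,2$, we have
$\|Z\|_{L^6}\lesssim\sum_{k=0}^2\|I_kf\|_{W^{1,6}}$.

For $b\in\C$, expand $F(z+b)=F(z)+F'(z)b+Q(z,b)$, where
\[
F'(z)b=2|z|^2b+z^2\bar b,\qquad Q(z,b)=2z|b|^2+\bar zb^2+|b|^2b .
\]
By the chain rule,
\[
D_jF(z)=F'(z)D_jz,\qquad
\Delta F(z)=F'(z)\Delta z+4z|\nabla z|^2+2\bar z\,\nabla z\cdot\nabla z .
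\]
Taking first $b=\eps D_jz$ and then $b=-\eps^2\Delta z$, we find
\[
F(I_jf)=(1+\eps D_j)F(z)+Q_j,\qquad F(f)=(1-\eps^2\Delta)F(z)+B,
\]
with
\[
Q_j=Q(z,\eps D_jz),\qquad
B=Q(z,-\eps^2\Delta z)
+\eps^2\bigl(4z|\nabla z|^2+2\bar z\,\nabla z\cdot\nabla z\bigr).
\]
Because $I_j(1-\eps^2\Delta)=1+\eps D_j$, the main terms cancel:
\[
I_jF(f)-F(I_jf)=I_jB-Q_j .
\]

Both choices of $b$ satisfy $|b|\lesssim\eps Z$, and the first also satisfies
$|\nabla b|\le Z$. Every monomial of $Q$ is cubic and has at least two factors
$b$ or $\bar b$. Hence, pointwise,
\[
|B|+|Q_j|\lesssim\eps^2Z^3,\qquad|\nabla Q_j|\lesssim\eps Z^3 .
\]
By \eqref{smoothing},
\[
\|I_jB-Q_j\|_{H^1}\le\eps^{-1}\|B\|_{L^2}+\|Q_j\|_{H^1}
\lesssim\eps\|Z\|_{L^6}^3. \qedhere
\]
\end{proof}

\section{The Morawetz estimate for the forced equation}

This section concerns $H^1$ solutions only. The forcing term is arbitrary, and
the operators $I_j$ play no part.

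\begin{thm}\label{forced}
Let $v$ and $G$ be smooth on $\R^2\times[0,T]$, and suppose that
\[
iv_t+\Delta v=F(v)+G,\qquad \|v(0)\|_{H^1}\le R,\qquad
\int_0^T\|G\|_{H^1}\,dt\le1 .
\]
Then
\begin{align}
\sup_{0\le t\le T}\|v(t)\|_{H^1}&\lesssim_R1,\label{energy}\\
\int_0^T\|v\|_{L^4}^4\,dt&\lesssim_RT^{1/3},\label{morawetz}\\
\int_0^T\|v\|_{W^{1,6}}^3\,dt&\lesssim_R(1+T)^{1/3}.\label{spacetime}
\end{align}
\end{thm}

We prove the three bounds in turn.

\subsection{The energy bound}
Let $Y(t)=1+\frac12\|v(t)\|_{L^2}^2+E(v(t))$. In $Y'$ the terms without $G$
cancel, as in the conservation of mass and energy. By the embedding
$H^1\subset L^4$,
\begin{align*}
Y'&=\im\int\bigl(\bar vG+\nabla\bar v\cdot\nabla G+\overline{F(v)}\,G\bigr)\,dx\\
&\le\|v\|_{H^1}\|G\|_{H^1}+\|v\|_{L^4}^3\|G\|_{L^4}\lesssim Y\|G\|_{H^1}.
\end{align*}
Since $Y(0)\lesssim_R1$, Gronwall's inequality gives \eqref{energy}.

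\subsection{The interaction Morawetz inequality}
We follow \cite{PV,CGT2}. Repeated indices $k,l$ are summed over $1,2$. The
densities
\[
\rho=|v|^2,\qquad p_k=\im(\bar v\,\partial_kv),\qquad
S_{kl}=\re(\partial_k\bar v\,\partial_lv)
\]
obey the local mass and momentum identities
\begin{align*}
\partial_t\rho&=-2\partial_lp_l+2\im(\bar vG),\\
\partial_tp_k&=-2\partial_lS_{kl}+\tfrac12\partial_k(\Delta\rho-\rho^2)
+\re(\bar G\,\partial_kv-\bar v\,\partial_kG).
\end{align*}
Let $a(x)=|x|$, write $a_k$ and $a_{kl}$ for its derivatives, and define
\[
M(t)=\iint a_k(x-y)\,p_k(x)\,\rho(y)\,dx\,dy .
\]
We have $|\nabla a|\le1$, so $|M|\le\|v\|_{H^1}^4$. The distributional
derivatives $a_{kl}$ are functions bounded by
$\Delta a=|x|^{-1}\in L^1+L^\infty$, while the densities and their derivatives
lie in $L^1\cap L^\infty$. We may therefore integrate by parts, and obtain
\begin{equation}\label{virial}
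\begin{split}
M'={}&2\iint a_{kl}(x-y)\bigl[S_{kl}(x)\rho(y)-p_k(x)p_l(y)\bigr]\,dx\,dy\\
&+\frac12\iint\frac{(\rho^2-\Delta\rho)(x)\,\rho(y)}{|x-y|}\,dx\,dy+\mathcal E .
\end{split}
\end{equation}
Here
\[
\mathcal E=\iint a_k(x-y)\bigl[\re(\bar G\partial_kv-\bar v\partial_kG)(x)\rho(y)
+2p_k(x)\im(\bar vG)(y)\bigr]\,dx\,dy,
\]
and $|\mathcal E|\lesssim\|v\|_{H^1}^3\|G\|_{H^1}$ by the Cauchy--Schwarz
inequality.

The first term of \eqref{virial} is nonnegative. Indeed,
$a_{kl}(x-y)=e_ke_l/|x-y|$, where $e$ is a unit vector orthogonal to $x-y$.
After symmetrization in $x$ and $y$, this term is the integral of $|x-y|^{-1}$
times
\[
|e\cdot\nabla v(x)|^2|v(y)|^2+|e\cdot\nabla v(y)|^2|v(x)|^2
-2\,(e\cdot p(x))\,(e\cdot p(y)),
\]
which is nonnegative because $|e\cdot p|\le|v|\,|e\cdot\nabla v|$. In the
second term we discard $\rho^2\ge0$. Convolution with $|x|^{-1}$ is the Fourier
multiplier $2\pi|\xi|^{-1}$, so what remains is
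$\pi\|\rho\|_{\dot H^{1/2}}^2$. Integrating in time and using \eqref{energy},
we get
\[
\pi\int_0^T\|\rho\|_{\dot H^{1/2}}^2\,dt
\le M(T)-M(0)+\int_0^T|\mathcal E|\,dt\lesssim_R1 .
\]
Also $|\hat\rho|\le\|v\|_{L^2}^2\lesssim_R1$. Separating $|\xi|\le r$ from
$|\xi|>r$, we conclude that for every $r>0$
\[
\int_0^T\|v\|_{L^4}^4\,dt=\int_0^T\!\!\int|\hat\rho|^2\,d\xi\,dt
\lesssim_RTr^2+r^{-1}.
\]
The choice $r=T^{-1/3}$ gives \eqref{morawetz}.

\subsection{The Strichartz bound}
Let $\eta>0$ be a small absolute constant. By \eqref{morawetz}, we can divide
$[0,T]$ into $O_R(1+T^{1/3})$ intervals on each of which
$\|v\|_{L^4_{t,x}}\le\eta$. On one such interval $[t_0,t_1]$ let
\[
X=\|v\|_{L^4_tW^{1,4}_x}+\|v\|_{L^3_tW^{1,6}_x},
\]
which is finite because $v$ is smooth. Apply Proposition~\ref{strichartz} to
$v$ and $\nabla v$. Since $|\nabla F(v)|\le3|v|^2|\nabla v|$, H\"older's
inequality gives
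\[
X\lesssim\|v(t_0)\|_{H^1}+\eta^2X+\|G\|_{L^1_tH^1_x}.
\]
We absorb the middle term and use \eqref{energy} to get $X\lesssim_R1$.
Summing $X^3$ over the intervals proves \eqref{spacetime}, and with it
Theorem~\ref{forced}. \qed

\section{Proof of the main theorem and a comment on the endpoint}

\subsection{The a priori bound at one scale}

\begin{prop}\label{onescale}
For each $m>0$ there is $c=c(m)\in(0,1]$ with the following property. Let $u$
be a smooth solution of \eqref{nls} with $\|u_0\|_{L^2}\le m$, and let
$\eps,\lambda,T>0$ satisfy
\begin{equation}\label{condition}
K_\eps(u_0)\le\lambda,\qquad(\eps\lambda)^3(1+\lambda^2T)\le c .
\end{equation}
Then $K_\eps(u(t))\lesssim_m\lambda$ for $0\le t\le T$.
\end{prop}

\begin{proof}
Under the scaling \eqref{scaling},
$K_{\eps\lambda}(u^\lambda(\lambda^2t))=\lambda^{-1}K_\eps(u(t))$. Replacing
$(u,\eps,T)$ by $(u^\lambda,\eps\lambda,\lambda^2T)$, we may assume that
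$\lambda=1$. Then $\eps^3(1+T)\le c$, and in particular $\eps\le1$.

The functions $v_j=I_ju$ solve
\[
i\partial_tv_j+\Delta v_j=F(v_j)+G_j,\qquad G_j=I_jF(u)-F(I_ju),
\]
and $\|v_j(0)\|_{H^1}\le m+1$ by \eqref{smoothing} and \eqref{equiv}. Consider
the continuous function
\[
g(t)=\sum_{j=0}^2\int_0^t\|G_j\|_{H^1}\,dt',\qquad0\le t\le T .
\]
If $g(t)\le1$, then Theorem~\ref{forced} applies to each $v_j$ on $[0,t]$, and
Proposition~\ref{commutator} together with \eqref{spacetime} yields
\[
g(t)\lesssim\eps\sum_{k=0}^2\int_0^t\|v_k\|_{W^{1,6}}^3\,dt'
\lesssim_m\eps(1+T)^{1/3}\le c^{1/3}.
\]
Choose $c$ so small that this forces $g(t)\le\frac12$. Since $g(0)=0$,
continuity gives $g(T)\le\frac12$. The conclusion now follows from
\eqref{energy} and \eqref{equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $u_0\in H^\infty$ is nonzero and that $A=1$. The inequality
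$1+\eps^2|\xi|^2\ge(\eps|\xi|)^{2-2s}$ shows that
$\lambda:=K_\eps(u_0)\le\eps^{s-1}$. For $\eps\le1$ we therefore have
\[
(\eps\lambda)^3(1+\lambda^2T)\le\eps^{3s}+\eps^{5s-2}T\le\eps^{5s-2}(1+T).
\]
Since $s>\frac25$, condition \eqref{condition} holds whenever
\[
\eps\le\eps_0:=\Bigl(\frac c{1+T}\Bigr)^{\frac1{5s-2}} .
\]
Fix $t\in[0,T]$ and put $\Lambda=\eps_0^{s-1}\ge1$. For $\eps\le\eps_0$,
Proposition~\ref{onescale} gives $K_\eps(u(t))\lesssim_mK_\eps(u_0)$. For
$\eps>\eps_0$ we have $K_\eps(u(t))\le K_{\eps_0}(u(t))\lesssim_m\Lambda$, and
also $K_\eps(u(t))\le m/\eps$ by conservation of mass. Thus
\begin{equation}\label{allscales}
K_\eps(u(t))^2\lesssim_mK_\eps(u_0)^2+\min(\Lambda^2,\eps^{-2})
\qquad\text{for all }\eps>0 .
\end{equation}
By Fubini's theorem and the substitution $r=\eps|\xi|$,
\[
\int_0^\infty K_\eps(f)^2\,\eps^{1-2s}\,d\eps=c_s\|f\|_{\dot H^s}^2,\qquad
c_s=\int_0^\infty\frac{r^{1-2s}}{1+r^2}\,dr\in(0,\infty).
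\]
Integrating \eqref{allscales} against $\eps^{1-2s}\,d\eps$, we obtain
\[
\|u(t)\|_{\dot H^s}^2\lesssim_{s,m}1+\Lambda^{2s}
\lesssim_{s,m}(1+T)^{\frac{2s(1-s)}{5s-2}} .
\]
Negative times are handled by the symmetry $u(t)\mapsto\bar u(-t)$. This
proves \eqref{growth} for smooth solutions when $A=1$. For general $A>0$ we
apply that case to $u^\mu$ on $[-\mu^2T,\mu^2T]$ with $\mu=A^{1/s}$, noting
that $\|u^\mu(\mu^2t)\|_{\dot H^s}=A^{-1}\|u(t)\|_{\dot H^s}$.

Now let $u_0\in H^s$, and let $u_n$ be the smooth solution whose datum has
Fourier transform $\mathbf 1_{\{|\xi|\le n\}}\hat u_0$. These data converge to
$u_0$ in $H^s$ and obey the same bounds $m$ and $A$. Hence
$\|u_n(t)\|_{H^s}\le R$ for $|t|\le T$, with $R$ depending only on $s,m,A,T$.
We apply Proposition~\ref{local} on successive intervals of length at most
$\tau(s,R)$. On each of them $u_n\to u$ in $C_tH^s_x$, so the bound
$\|u(t)\|_{H^s}\le R$ persists and the next step can be taken. After finitely
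many steps $u$ is defined on $[-T,T]$ and satisfies \eqref{growth}. On bounded
sets of data, the flow up to time $T$ is a composition of a fixed number of
local flows, so it is continuous. Uniqueness is part of
Proposition~\ref{local}. Finally, \eqref{cgtbound} follows from \eqref{growth}
and conservation of mass. \qed

\subsection{The endpoint}
The same proof gives global existence for $s=\frac25$, though without a rate of
growth. If $u_0\in H^{2/5}$, dominated convergence shows that
$\eps^{3/5}K_\eps(u_0)\to0$ as $\eps\to0$. Condition \eqref{condition} with
$\lambda=K_\eps(u_0)$ then holds for all $\eps$ up to some
$\eps_0(u_0,T)\in(0,1]$. Fourier truncation does not increase $K_\eps$, so the
same $\eps_0$ serves for every $u_n$. Then \eqref{allscales} again bounds these
solutions in $H^s$ on $[-T,T]$, uniformly in $n$.

\end{document}
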